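# Hypothesis selection from one round of privatised histograms: almost linear sample size and a sharp threshold at 7

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study agnostic selection among $k$ distributions under non-interactive local differential privacy. The best known sample bounds for a constant approximation factor were $\widetilde O(k^{3/2})$ and $\Omega(k\log k)$. We prove three results.

1. For every $\delta>0$, a constant factor is achievable with $O(k^{1+\delta})$ samples.
2. Every factor below 7 requires $\Omega(k^2)$ samples, whereas factor 7 needs only $\widetilde O(k^{3/2})$.
3. No constant factor is achievable with $\widetilde O(k)$ non-adaptive statistical queries of inverse-polylogarithmic tolerance. In particular, Scheffé graphs need not have dominating sets of size $\widetilde O(k)$, which answers a question of Kamath, Pour, Regehr and Woodruff.

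## 1. Introduction

Write $\|\cdot\|$ for the $L_1$ norm and $p(T)=\int T\,dp$. We are given a class $\mathcal Q=\{q_1,\dots,q_k\}$ of distributions, with $k\ge2$. Each of $n$ users holds an independent sample from an arbitrary unknown distribution $p$. Put $\mathrm{OPT}=\min_i\|p-q_i\|$. Call $\hat q\in\mathcal Q$ **$(C,\alpha)$-good** if
$$\|p-\hat q\|\le C\cdot\mathrm{OPT}+\alpha .$$

In a **non-interactive $\varepsilon$-LDP protocol**, each user sends one message through a channel $K$ satisfying $K(S\mid x)\le e^\varepsilon K(S\mid x')$ for all $S,x,x'$. Channels may depend on the user and on public randomness, but not on other messages.

Let $n^*(k,C)$ be the least $n$ such that every class of at most $k$ distributions has such a protocol whose output is $(C,\alpha)$-good with probability at least $1-\beta$, for every $p$. Throughout, $\alpha,\varepsilon\in(0,1]$ and $\beta\in(0,1/3]$.

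A **non-adaptive query algorithm with tolerance $\tau$** chooses, possibly at random, functions $T_1,\dots,T_M$ with values in $[-1,1]$. It then receives arbitrary numbers within $\tau$ of $p(T_1),\dots,p(T_M)$ and outputs a hypothesis.

### Previous results

- Privatising all pairwise Scheffé tests [DL] takes $\widetilde O(k^2/(\alpha^2\varepsilon^2))$ users. Gopi et al. [G+] reached $\widetilde O(k/(\alpha^4\varepsilon^2))$, but only with the weaker error $O(\sqrt{\mathrm{OPT}\log k}+\alpha)$.
- Kamath, Pour, Regehr and Woodruff [KPRW] achieved factor 13 with $O(k^{3/2}\sqrt{\log k})$ non-adaptive queries, and hence $\widetilde O(k^{3/2}/(\alpha^2\varepsilon^2))$ users. To my knowledge this is the best previous bound for any constant factor; see also the recent account in [AAS].
- The best lower bound was $\Omega(k\log k/(\alpha^2\varepsilon^2))$ [U, G+].
- With interaction, $\Theta(k/(\alpha^2\varepsilon^2))$ users are necessary and sufficient for a constant factor [G+, PAA]. The proven benefit of interaction was therefore a factor $\log k$.

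The authors of [KPRW] ask whether their bound can be improved to $\widetilde O(k)$. They note that this would follow if every Scheffé graph had a dominating set of that size.

### New results

**Theorem 1.** For every integer $t\ge1$, at most $2k^{1+1/t}$ non-adaptive queries of tolerance $\alpha/(4t-2)$ suffice to find a $(4t-1,\alpha)$-good hypothesis. Moreover,
$$n^*(k,4t-1)=O\!\left(\frac{t^2k^{1+1/t}\log(k/\beta)}{\alpha^2\varepsilon^2}\right).$$

Thus factor 7 costs $\widetilde O(k^{3/2})$, and factor 11 costs $\widetilde O(k^{4/3})$. The latter improves both the factor and the exponent of [KPRW]. The infimum of the exponent over constant factors is exactly 1.

**Theorem 2.** For every $C\in[1,7)$ there is $c>0$ such that, for all $\alpha\le c$,
$$n^*(k,C)\ge \frac{c\,k^2\log(1/\beta)}{\alpha^2\varepsilon^2}.$$

This holds for all non-interactive protocols. For $3\le C<7$ it matches Theorem 1 up to a factor $\log k$, and up to a constant when $\beta\le1/k$. So **7 is exactly the smallest factor achievable with $o(k^2)$ users**. Theorem 2 also gives a polynomial separation between interactive and non-interactive selection (see the end of Section 3).

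**Theorem 3.** For every $C\ge1$ there are $\alpha,c>0$ such that the following holds for all large $k$. Put
$$\Phi(k)=\exp\big(\exp(c\sqrt{\log\log k})\big).$$
There is a class of at most $k$ distributions for which every non-adaptive query algorithm with tolerance $\tau\ge1/\Phi(k)$ needs at least $k\,\Phi(k)$ queries to be $(C,\alpha)$-good with probability $2/3$ for all $p$. For each fixed $\tau>0$, the bound improves to $k\exp((\log k)^{c'})$, where $c'=c'(C,\tau)>0$.

The function $\Phi$ exceeds every power of $\log k$. Theorems 1 and 3 therefore settle the near-linear question in the query model: $k^{1+\delta}$ queries suffice for a constant factor, and $k\operatorname{polylog}k$ do not.

**What remains open.** For $C\ge7$, I do not decide whether a private protocol outside the query model can use $k\operatorname{polylog}k$ users. Nor do I determine the exponent for each such $C$.

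### Method

Györfi and Kroll [GK] estimate a density by fixing a partition in advance, adding Laplace noise to the cell indicators, thresholding at $1/2$ and debiasing. Their lower bound uses checkerboard perturbations whose cell masses cancel along every coordinate.

Theorem 1 applies their estimator to a sparse family of two-cell partitions, where it amounts to randomised response. The perturbations in our lower bounds resemble theirs. Theorem 2 uses a $2\times2$ checkerboard with very unequal cells, three quarters of whose mass is explained by a difference of two hypotheses. Theorem 3 uses a larger board with zero row and column sums, almost all of whose mass is explained in this way.

## 2. Proof of Theorem 1

We may assume that the $q_i$ are distinct. For a pair $e=\{i,j\}$ with $i<j$, put $d_e=q_i-q_j$. Let $T_e\in\{\pm1\}$ be the sign of the density of $d_e$, so that $d_e(T_e)=\|d_e\|$.

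**Choosing the partitions.** The following rule resembles the greedy spanner [A+], but takes long pairs first.

Scan the pairs in order of non-increasing $\|d_e\|$. Select $e$ if every previously selected $e'$ satisfies
$$|d_e(T_{e'})|<\frac{\|d_e\|}{2t-1}.$$
Let $E$ be the set of selected pairs. Every pair $e$, selected or not, then satisfies
$$\|d_e\|\le(2t-1)\max_{e'\in E}|d_e(T_{e'})|. \tag{1}$$

The graph $([k],E)$ has no cycle of length at most $2t$. Suppose it had one, and let $e'$ be its first selected edge. Then $d_{e'}$ is a signed sum of the $d_e$ over the other edges of the cycle. There are at most $2t-1$ of these, and all were selected after $e'$. Hence
$$\|d_{e'}\|\le\sum_e|d_e(T_{e'})|<\sum_e\frac{\|d_e\|}{2t-1}\le\|d_{e'}\|,$$
a contradiction.

It follows that $|E|\le k(k^{1/t}+1)\le 2k^{1+1/t}$. Otherwise, repeatedly deleting vertices of degree at most $k^{1/t}+1$ would leave a nonempty subgraph with all degrees larger than this. A vertex of that subgraph starts more than $k$ non-backtracking walks of length $t$. Two of them end at the same vertex, giving a cycle of length at most $2t$.

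**Selecting a hypothesis.** We use the relaxed minimum distance estimator of [KPRW]. Suppose $|y_e-p(T_e)|\le\tau$ for all $e\in E$. Let $\hat q$ minimise $\max_{e\in E}|q(T_e)-y_e|$ over $q\in\mathcal Q$.

A closest hypothesis $q^*$ has objective value at most $\mathrm{OPT}+\tau$. Therefore $|(\hat q-q^*)(T_e)|\le2(\mathrm{OPT}+\tau)$ for all $e\in E$. By (1),
$$\|p-\hat q\|\le \mathrm{OPT}+(4t-2)(\mathrm{OPT}+\tau).$$
Taking $\tau=\alpha/(4t-2)$ proves the statement about queries.

**The privatised histograms.** Assign $m$ users to each $e\in E$, and let $S_e=\{T_e=1\}$. Each of these users releases
$$Z=\mathbf 1_{S_e}(X)+\zeta/\varepsilon,$$
where $\zeta$ has density $e^{-|x|}/2$. This channel is $\varepsilon$-LDP. With $\gamma=e^{-\varepsilon/2}/2$, we have
$$\Pr(Z>1/2)=\gamma+(1-2\gamma)\,p(S_e).$$

As in [GK], let $\bar Z_e$ be the fraction of these reports exceeding $1/2$, and debias:
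$$y_e=2\,\frac{\bar Z_e-\gamma}{1-2\gamma}-1 .$$
Since $1-2\gamma\ge\varepsilon/3$, Hoeffding's inequality gives
$$\Pr\big(|y_e-p(T_e)|>\tau\big)\le2e^{-m\tau^2\varepsilon^2/18}.$$
Take $m=\lceil18\log(2|E|/\beta)/(\tau^2\varepsilon^2)\rceil$ and apply a union bound. ∎

## 3. Proof of Theorem 2

Put $\theta=(7-C)/36\le1/6$ and $m=\lfloor k/2\rfloor$. Assume $\alpha\le\theta^3$, and put $a=\alpha/\theta\le\theta^2$.

Let $\nu$ be the joint law of independent variables $\sigma,U_1,\dots,U_m,V_1,\dots,V_m$. Here $\sigma$ is a uniform sign. Each $U_i$ and each $V_j$ equals $1/\theta$ with probability $\theta$, and $0$ otherwise. All densities below are relative to $\nu$.

The $2m$ hypotheses are
$$q_i=1+a\sigma(\tfrac12-U_i),\qquad q'_j=1+a\sigma(V_j-\tfrac12).$$
The possible inputs are
$$p_{ij}=q_i+\tfrac a2\sigma U_iV_j,\qquad p'_{ij}=q'_j-\tfrac a2\sigma U_iV_j .$$
These functions integrate to one because of $\sigma$. They are nonnegative because $\frac12+\frac1\theta+\frac1{2\theta^2}\le\theta^{-2}$. Every input has $\mathrm{OPT}\le a/2$. The two inputs indexed by $(i,j)$ differ by a checkerboard:
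$$p_{ij}-p'_{ij}=a\,w_{ij},\qquad w_{ij}=\sigma(1-U_i)(1-V_j).$$

**A good output distinguishes $p_{ij}$ from $p'_{ij}$.** For any $l$,
$$\|p_{ij}-q'_l\|=a\,\mathbb E\big|1-U_i-V_l+\tfrac12U_iV_j\big|.$$
If $l=j$, the expectation equals
$$3(1-\theta)^2+\big|\tfrac12-2\theta+\theta^2\big|\ge\tfrac72-8\theta .$$
If $l\ne j$, four disjoint events contribute as follows.

| Event | Contribution |
|---|---|
| $U_i=0,\ V_l=0$ | $(1-\theta)^2$ |
| $U_i=0,\ V_l>0$ | $(1-\theta)^2$ |
| $U_i>0,\ V_l=0,\ V_j=0$ | $(1-\theta)^3$ |
| $U_i>0,\ V_l=0,\ V_j>0$ | $(1-\theta)(\frac12-\theta+\theta^2)$ |

Their sum is at least $\frac72-9\theta$. In both cases,
$$\|p_{ij}-q'_l\|-C\cdot\mathrm{OPT}\ge a\Big(\frac{7-C}2-9\theta\Big)=9\alpha>\alpha .$$
So no primed hypothesis is good for $p_{ij}$. Exchanging the roles of $U$ and $V$ shows that no unprimed hypothesis is good for $p'_{ij}$.

Let $D_{ij}$ be the Kullback–Leibler divergence between the transcripts, including public randomness, under these two inputs. For a successful protocol, data processing gives
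$$D_{ij}\ge(1-2\beta)\log\frac{1-\beta}\beta\ge\frac16\log\frac1\beta\qquad\text{for all }i,j. \tag{2}$$

**One channel cannot see many checkerboards.** This step is a standard contraction argument; compare [DJW, ENU]. The $w_{ij}$ have mean zero, are pairwise orthogonal in $L_2(\nu)$, and satisfy $\mathbb E w_{ij}^2\le\theta^{-2}$.

Let $K$ be an $\varepsilon$-LDP channel. Let $\kappa(z\mid x)$ be its density relative to the output law $K\nu$, so that $e^{-\varepsilon}\le\kappa\le e^\varepsilon$. Bounding KL by $\chi^2$,
$$\mathrm{KL}(Kp_{ij}\,\|\,Kp'_{ij})\le e^\varepsilon a^2\int\Big(\mathbb E_\nu\big[(\kappa(z\mid X)-1)\,w_{ij}(X)\big]\Big)^2\,d(K\nu)(z).$$
Sum over $i,j$ and apply Bessel's inequality for each $z$:
$$\sum_{i,j}\mathrm{KL}(Kp_{ij}\,\|\,Kp'_{ij})\le e^\varepsilon(e^\varepsilon-1)^2a^2\theta^{-2}\le9\varepsilon^2\alpha^2\theta^{-4}.$$

Given the public randomness, the messages are independent. Thus $\sum_{i,j}D_{ij}\le9n\varepsilon^2\alpha^2\theta^{-4}$. Together with (2), this yields
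$$n\ge\frac{\theta^4\lfloor k/2\rfloor^2\log(1/\beta)}{54\,\alpha^2\varepsilon^2}.\qquad∎$$

**Comparison with interaction.** The elimination rule of Mahalanabis and Štefankovič [MS] makes $k-1$ adaptive queries. It repeatedly queries $T_e$ for the farthest remaining pair and discards the hypothesis that fits the answer worse.

If $q^*$ is discarded, that pair is at distance at most $2(\mathrm{OPT}+\tau)$, and hence so are all pairs remaining at that time. Answering the queries as in Section 2 therefore achieves factor 3 with $O(k\log(k/\beta)/(\alpha^2\varepsilon^2))$ users. For $3\le C<7$, interaction thus saves a factor $\widetilde\Theta(k)$.

## 4. Proof of Theorem 3

We place hypotheses on the vertices of a graph. The difference along each edge will be close to a checkerboard, and the checkerboards of different edges will be almost orthogonal.

The graph is a quotient of a homology cover (compare [AGS]). Low-degree polynomials keep it small, in the spirit of the short code [B+].

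Fix an integer $A>3C/2$, so that $A\ge2$. Let $\Gamma$ be the additive group of $A\times A$ matrices over $\mathbb F_2$.

### 4.1 A checkerboard that is almost a difference

For an integer $J\ge1$, define the **step law** on $\Gamma$ as the law of $gh^{\mathsf T}+\psi\Lambda$. Here $g,h\in\mathbb F_2^A$ and $\Lambda\in\Gamma$ are uniform, $\psi$ is Bernoulli$(2^{-J})$, and all four are independent. Let $Y$ be uniform on $\Gamma$, and let $Y'$ be $Y$ plus an independent step.

**Lemma 4.** There are $J$, a function $f:\Gamma\to\mathbb R$ and an antisymmetric function $W:\Gamma^2\to\mathbb R$, depending only on $A$, such that
$$\mathbb E[W(Y,Y')\mid Y]=0,\qquad \mathbb E|W(Y,Y')|=2(A+1),$$
$$\mathbb E|f(Y)-f(Y')-W(Y,Y')|\le3 .$$

*Proof.* Let $\pi(i,j)=\Pr(\operatorname{rank}Y=i,\ \operatorname{rank}Y'=j)$ for $0\le i,j\le A$. This array is symmetric and positive. Define $f$ and $W$ as functions of the ranks:
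$$f(i)=\sum_{j<i}\frac1{\pi(j+1,j)},\qquad 
W(i,j)=\begin{cases}1/\pi(i,j)& i\equiv j+1 \pmod{A+1},\\ -1/\pi(i,j)& j\equiv i+1\pmod{A+1},\\ 0&\text{otherwise.}\end{cases}$$

Each row of the array $\pi(i,j)W(i,j)$ consists of one $+1$, one $-1$ and zeros. This gives $\mathbb E|W|=2(A+1)$ and $\mathbb E[W\mid\operatorname{rank}Y]=0$.

The step law is invariant under left and right multiplication by invertible matrices. These operations act transitively on the matrices of each rank. Hence $\mathbb E[W\mid Y]$ depends only on the rank of $Y$, and so it vanishes.

We have $f(i)-f(j)=W(i,j)$ whenever $|i-j|\le1$. A larger change of rank requires $\psi=1$. Therefore
$$\mathbb E|f(Y)-f(Y')-W|\le2+2^{-J}\max f .$$
Since $\Pr(\psi=0)\ge1/2$, each $\pi(j+1,j)$ has a positive lower bound independent of $J$. So $\max f$ is bounded independently of $J$, and a large $J$ works. ∎

Fix these $J,f,W$, and let $B=\max(\|f\|_\infty,\|W\|_\infty)$. Take integer parameters
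$$b\ge3,\qquad r=2^b,\qquad s\ge r,\qquad d=(J+3)b\ge4b,\qquad N=s(r+1).$$

### 4.2 Two facts about polynomials

Let $\mathcal P_j$ be the space of polynomial functions $\mathbb F_2^N\to\mathbb F_2$ of degree at most $j$. Write $x_S=\prod_{i\in S}x_i$, and let $\delta_e$ denote evaluation at $e\in\mathbb F_2^N$.

**Lemma 5.** In any finite-dimensional space over $\mathbb F_2$, take a point and fewer than $2^j$ other points. Some polynomial of degree at most $j$ equals 1 at the first point and 0 at the others. Consequently, a uniform element of $\mathcal P_j$ has independent uniform values at any $2^j$ or fewer distinct points.

*Proof.* A random affine function equal to 1 at the first point vanishes at each other point with probability $1/2$. So some such function vanishes on at least half of the other points. Repeat on the remaining points, $j$ times in all, and multiply. The consequence holds because the evaluation map is linear and surjective. ∎

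For a linear functional $z$ on $\mathcal P_{2j}$, let $\operatorname{rk}z$ be the rank of the bilinear form $(g,h)\mapsto z(gh)$ on $\mathcal P_j$.

The next lemma is related to multiplication tests for Reed–Muller codes [DG, HS]. Its proof adapts the flat-extension method for moment matrices [CF].

**Lemma 6.** If $z$ is a functional on $\mathcal P_{2d}$ with $\operatorname{rk}z<r$, then $z=\sum_{e\in\Sigma}\delta_e$ for some set $\Sigma$ with $|\Sigma|<r$.

*Proof.* **Step 1.** *A functional $\lambda$ on $\mathcal P_{2j}$, with $j>b$, that vanishes on $\mathcal P_{2b+1}$ and has $\operatorname{rk}\lambda<2r$ is zero.*

Otherwise, choose $S$ of minimum size with $\lambda(x_S)=1$. Then $2b+2\le|S|\le2j$. For subsets $R,R'\subseteq S$ of size $\lfloor|S|/2\rfloor$, minimality gives
$$\lambda(x_R\,x_{S\setminus R'})=\mathbf 1\{R=R'\}.$$
Hence $\operatorname{rk}\lambda\ge\binom{|S|}{\lfloor|S|/2\rfloor}\ge2^{b+1}$, a contradiction.

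**Step 2.** Let
$$I=\{g\in\mathcal P_b: z(gh)=0\text{ for all }h\in\mathcal P_d\},\qquad \mathcal Y=\mathcal P_b/I .$$
Then $\dim\mathcal Y\le\operatorname{rk}z<r$.

Membership in $I$ can be tested using only $h\in\mathcal P_{2b+1}$. Indeed, for $g\in\mathcal P_b$, the functional $h\mapsto z(gh)$ on $\mathcal P_{2(d-b)}\supseteq\mathcal P_d$ has rank at most $\operatorname{rk}z$, so Step 1 applies to it.

Since $3b+1\le d$, it follows that
$$g\in I,\quad g'\in\mathcal P_b,\quad gg'\in\mathcal P_b\quad\Longrightarrow\quad gg'\in I. \tag{3}$$

**Step 3.** *Every class in $\mathcal Y$ has a representative in $\mathcal P_{b-1}$.*

Let $|S|=b$. The $r$ monomials $x_R$ with $R\subseteq S$ are dependent modulo $I$. Take a nonzero combination $g\in I$ of them, and let $x_R$ be a monomial of largest degree in $g$. Then $g\,x_{S\setminus R}$ equals $x_S$ plus terms of lower degree. It lies in $I$ by (3), which proves the claim.

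**Step 4.** Define operators on $\mathcal Y$ by $X_i[g]=[x_ig]$ for $g\in\mathcal P_{b-1}$. They are well defined by Step 3 and (3).

Put $\langle[g],h\rangle=z(gh)$ for $h\in\mathcal P_d$. Then
$$\langle X_i\eta,h\rangle=\langle\eta,x_ih\rangle\qquad(\eta\in\mathcal Y,\ h\in\mathcal P_{d-1}). \tag{4}$$
By Step 2, a class is determined by its pairings with $\mathcal P_{2b+1}$. As $2b+3\le d$, applying (4) twice gives $X_iX_j=X_jX_i$ and $X_i^2=X_i$.

Commuting idempotents are simultaneously diagonalisable. Hence $[1]=\sum_e\eta_e$, where the sum has fewer than $r$ distinct indices $e\in\mathbb F_2^N$ and $X_i\eta_e=e_i\eta_e$ for all $i$. Applying (4) repeatedly to monomials gives
$$z(h)=\sum_e\langle\eta_e,1\rangle\,h(e)\qquad(h\in\mathcal P_d).$$
So $z-\sum_e\langle\eta_e,1\rangle\delta_e$ vanishes on $\mathcal P_d$. Each $\delta_e$ has rank one, so this difference has rank less than $2r$. By Step 1 it is zero on $\mathcal P_{2d}$. ∎

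### 4.3 The graph

We use the following theorem of Lazebnik and Ustimenko [LU]; see [LSW] for this presentation. Let $H=D(r,2^s)$ be the bipartite graph on two copies of $\mathbb F_{2^s}^{\,r}$ in which $y$ is adjacent to $y'$ when
$$y_2+y'_2=y_1y'_1,\qquad y_3+y'_3=y_1y'_2,$$
and, for $4\le i\le r$,
$$y_i+y'_i=\begin{cases}y_{i-2}\,y'_1& i\equiv0,1\pmod4,\\ y_1\,y'_{i-2}& i\equiv2,3\pmod 4.\end{cases}$$
Then $H$ is $2^s$-regular and has girth at least $r+4$.

An edge is specified by the free parameters $(y,y'_1)$. We therefore identify the edge set of $H$ with $\mathbb F_2^N$.

In these parameters, $y'_i$ has degree at most 2 when $i=2$ or $i\equiv0,1\pmod 4$, and degree at most 3 otherwise. Field multiplication is $\mathbb F_2$-bilinear. Thus the binary coordinates of both endpoints of an edge belong to $\mathcal P_3$.

Fix a root in $H$, and define a graph $G$ as follows.

- Its vertices are the pairs $(\omega,z)$ such that some walk $e_1,\dots,e_l$ from the root to $\omega$ satisfies $z=\sum_i\delta_{e_i}$ on $\mathcal P_{2d}$.
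- For each edge $e=\omega\omega'$ of $H$, the vertex $(\omega,z)$ is joined to $(\omega',z+\delta_e)$ by an edge with **label** $e$.

The graph $G$ is $2^s$-regular. Its number $k_0$ of vertices satisfies
$$\log_2k_0\le1+sr+(N+1)^{2d}\le s^{7d}. \tag{5}$$

**Lemma 7.** If $(\omega,z)$ and $(\omega,z')$ are distinct vertices of $G$, then $\operatorname{rk}(z+z')\ge r$.

*Proof.* Otherwise Lemma 6 gives $z+z'=\sum_{e\in\Sigma}\delta_e$ with $0<|\Sigma|<r$. By the girth bound, $\Sigma$ is a forest in $H$, so it has a leaf.

On the side of $H$ containing this leaf, Lemma 5 gives a polynomial $\varphi$ of degree at most $b$ that equals 1 at the leaf and 0 at the other vertices of $\Sigma$ on that side. Let $h(e)$ be the value of $\varphi$ at the endpoint of $e$ on that side. Then $h\in\mathcal P_{3b}$ and $\sum_{e\in\Sigma}h(e)=1$.

But $z+z'$ is also the sum of evaluations along a closed walk. Such a walk has an even number of edges at every vertex, counted with multiplicity. Hence $(z+z')(h)=0$, a contradiction. ∎

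### 4.4 Almost orthogonal checkerboards

Choose the following independently and uniformly:
$$F_0\in\Gamma,\qquad g,h\in\mathcal P_d^{\,A},\qquad \psi_1,\dots,\psi_J\in\mathcal P_{b+1},\qquad \Lambda\in\mathcal P_{b+1}^{\,A\times A}.$$
Put
$$\Delta=gh^{\mathsf T}+\psi_1\cdots\psi_J\,\Lambda .$$
The entries of $\Delta$ lie in $\mathcal P_{2d}$, because $(J+1)(b+1)\le2d$. By Lemma 5, its values at any $2r$ or fewer distinct labels are independent and follow the step law.

For a vertex $u=(\omega,z_u)$, put $F(u)=F_0+z_u(\Delta)$, applying $z_u$ entrywise. Each $F(u)$ is uniform and independent of all the random polynomials. Along an edge $uv$ with label $e$, we have $F(v)=F(u)+\Delta(e)$. Thus $(F(u),F(v))$ has the law of $(Y,Y')$. Define
$$w_{uv}=W(F(u),F(v)).$$

**Lemma 8.** For distinct edges $uv$ and $u'v'$ of $G$,
$$|\mathbb E\,w_{uv}w_{u'v'}|\le2^{4-r}B^2 .$$

*Proof.* Reversing an edge changes only a sign, so take $u$ and $u'$ over the same side of $H$. Let the labels be $e,e'$, and put $z=z_u+z_{u'}$. Then $F(u')=F(u)+z(\Delta)$.

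**Case 1: $\operatorname{rk}z<r$.** By Lemma 7, $e\ne e'$. By Lemma 6, $z=\sum_{e''\in\Sigma}\delta_{e''}$ with $|\Sigma|<r$. If $e\in\Sigma$, exchange $u$ and $v$, which removes $e$ from $\Sigma$.

Now condition on $F(u)$ and on the values of $\Delta$ on $\Sigma\cup\{e'\}$. This fixes $w_{u'v'}$, while $\Delta(e)$ still follows the step law. By Lemma 4, $w_{uv}$ has conditional mean zero. So the correlation is zero.

**Case 2: $\operatorname{rk}z\ge r$.** Condition on $\Lambda$, on all the $\psi_i$, and on the values of $g$ and $h$ at $e$ and $e'$. This fixes the functions
$$\varphi(Y)=W(Y,Y+\Delta(e)),\qquad\varphi'(Y)=W(Y,Y+\Delta(e')).$$
Antisymmetry gives $\varphi(Y+\Delta(e))=-\varphi(Y)$, so $\varphi$ has mean zero. By Fourier expansion on $\Gamma$, the conditional correlation equals
$$\sum_{\chi\ne1}\hat\varphi(\chi)\,\hat\varphi'(\chi)\;\mathbb E\,\chi(z(\Delta)).$$
By Cauchy–Schwarz and Parseval, it suffices to show that $|\mathbb E\,\chi(z(\Delta))|\le2^{4-r}$ for each $\chi\neq1$.

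Pick a matrix entry $(i,j)$ on which $\chi$ depends. Condition also on all components of $g$ and $h$ except $g_i$ and $h_j$. Up to fixed shifts, these two are independent uniform elements $\tilde g,\tilde h$ of the subspace of $\mathcal P_d$ vanishing at $e$ and $e'$. This subspace has codimension at most 2, so the form $z(\tilde g\tilde h)$ has rank at least $r-4$ on it. Moreover,
$$\chi(z(\Delta))=\pm(-1)^{z(\tilde g\tilde h)+\ell_1(\tilde g)+\ell_2(\tilde h)}$$
for a fixed sign and fixed linear forms $\ell_1,\ell_2$.

The average over $\tilde h$ vanishes unless $z(\tilde g\,\cdot)=\ell_2$ on the subspace. That event has probability at most $2^{4-r}$. ∎

### 4.5 The hard class

Suppose $\log_2k\ge s^{7d}$, so that $k\ge k_0$ by (5). Take $\lfloor k/k_0\rfloor$ disjoint copies of $G$ with independent fields $F$, and orient the edges arbitrarily. The union has at most $k$ vertices and at least $k2^s/4$ edges. Lemma 8 remains valid, since checkerboards in different copies are independent and have mean zero.

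Let $\nu$ be the joint law of the fields and an independent uniform sign $\sigma$. Put $\alpha=1/(2B)$, which depends only on $C$. Define probability densities relative to $\nu$ by
$$q_u=1+\alpha\sigma f(F(u)),\qquad p_{uv}=q_u-\alpha\sigma w_{uv}.$$
The hypotheses are the $q_u$. By Lemma 4,
$$\|p_{uv}-q_u\|=2(A+1)\alpha,\qquad\|p_{uv}-q_v\|\le3\alpha .$$
No hypothesis is $(C,\alpha)$-good for both inputs $q_u$ and $p_{uv}$. Otherwise the triangle inequality would give $2(A+1)\alpha\le\alpha+(3C+1)\alpha$, contrary to $A>3C/2$.

**Each query detects few edges.** Put $\tau_0=2^{-r/4}$. Say that $T$ *detects* $uv$ if $|q_u(T)-p_{uv}(T)|>\tau_0$. Suppose $T$ detects $L$ edges. Summing over them with suitable signs, and then using Cauchy–Schwarz and Lemma 8,
$$L\tau_0\le\alpha\,\mathbb E\Big|\sum\pm w_{uv}\Big|\le\tfrac12\sqrt{L+16L^2\tau_0^4}.$$
Since $\tau_0^2\le1/8$, this gives $L\le2^{r/2}/2$.

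**Every edge must be detected.** Consider a successful algorithm with $M$ queries and tolerance at least $\tau_0$. Fix an edge $uv$.

On input $q_u$, answer every query exactly. On input $p_{uv}$, answer $q_u(T)$ unless $T$ detects $uv$, in which case answer exactly. Both rules are valid.

With the same random seed, the two runs agree unless some query detects $uv$. Their sets of good outputs are disjoint, and each run succeeds with probability at least $2/3$. So $uv$ is detected with probability at least $1/3$.

The law of the queries does not depend on the input. Summing over all edges gives $M\,2^{r/2}/2\ge k2^s/12$, that is,
$$M\ge\tfrac16\,k\,2^{s-r/2}. \tag{6}$$

**Choosing the parameters.** For the first claim, take $s=r=2^b$ with
$$b=\left\lfloor\sqrt{\frac{\log_2\log_2k}{7(J+3)}}\right\rfloor .$$
Then $s^{7d}=2^{7(J+3)b^2}\le\log_2k$. For large $k$, (6) gives $M\ge k2^{r/4}$ at every tolerance at least $2^{-r/4}$. If $c$ is small enough, then $2^{r/4}\ge\Phi(k)$.

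For fixed $\tau$, fix $b$ with $2^{-r/4}\le\tau$, and take $s=\lfloor(\log_2k)^{1/(7d)}\rfloor$. Then (6) gives $M\ge k\exp((\log k)^{c'})$ for large $k$. ∎

### 4.6 Consequence for Scheffé graphs

A dominating set of the $\phi$-Scheffé graph of [KPRW] is a set $E$ of pairs such that
$$\max_{e'\in E}|d_e(T_{e'})|\ge\phi\|d_e\|\qquad\text{for every pair }e.$$
As in Section 2, such a set yields a $(1+2/\phi,\alpha)$-good hypothesis from $|E|$ queries of tolerance $\phi\alpha/2$.

By Theorem 3, for every fixed $\phi\in(0,1]$ and all large $k$, the worst-case domination number is at least $k\exp((\log k)^{c_\phi})$ with $c_\phi>0$. In particular, it is not $\widetilde O(k)$. By Section 2, it is at most $2k^{1+1/t}$ whenever $\phi\le1/(2t-1)$.
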